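\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}}{\hfill$\lozenge$\end{rem}}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\frg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\rmO}{\mathrm O}
\newcommand{\rmo}{\mathrm o}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\tLM}{\widetilde L_{{\rm M},s}}

\begin{document}

\title[Path Laplacian operators on quasi-transitive graphs]{Path Laplacian operators on quasi-transitive graphs: uniform asymptotics for every Mellin exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

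\begin{abstract}
We study the diffusion generated by the Mellin-transformed $k$-path Laplacian $\sum_{k=1}^\infty k^{-s}L_k$ on an arbitrary infinite, connected, locally finite, quasi-transitive graph. The operator exists precisely when the graph has polynomial growth of some degree $D$ and $s>D$. For every such $s$ we determine the density with a relative error that tends to zero uniformly over all vertices. If $s<D+2$, it is a rescaled stable density on a Carnot group. If $s\ge D+2$, it is the sum of a rescaled heat kernel of that group and a term that accounts for one long hop. The width of the profile is of order $t^{1/(s-D)}$, $\sqrt{t\ln t}$ or $\sqrt t$ according as $s$ is less than, equal to or greater than $D+2$.
\\[1ex]
\textit{2020 Mathematics Subject Classification:} 47B39; 60J27, 60F10, 05C81, 20F69
\\[0.5ex]
\textit{Keywords:} $k$-path Laplacian, superdiffusion, local limit theorem, polynomial growth
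\end{abstract}

\maketitle

\section{Introduction}

\noindent
Rare long hops can make a cloud of particles spread faster than the square root of time. On a graph such hops can be modelled with the help of the graph distance $d$ alone, through the $k$-path Laplacians
\[
  (L_k\phi)(v)=\sum_{w:\,d(v,w)=k}\bigl(\phi(v)-\phi(w)\bigr).
\]
Estrada, Hameed, Hatano and Langer \cite{EHHL} investigated the equation
\begin{equation}\label{evol}
  \frac{\rd}{\rd t}u(t)=-\tLM u(t),\qquad u(0)=e_o,\qquad
  \tLM\defeq\sum_{k=1}^\infty k^{-s}L_k,
\end{equation}
where $e_o$ is the unit mass at a vertex $o$. Their main result \cite[Theorem~6.5]{EHHL} concerns the infinite path. It says that $u(t)$ is a rescaled stable density if $1<s<3$ and a rescaled normal density if $s>3$, up to an error that is small compared with the height of the peak. The square lattice with $s\ne4$ was treated in \cite{EHLP}. Both papers rely on a Fourier symbol that is specific to the graph, and both leave out the critical exponent. Moreover, their error terms give no asymptotics outside the central part of the profile.

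Equation \eqref{evol} describes a heavy-tailed random walk, and more can be found in the probabilistic literature, mostly for discrete time. On $\ZZ^D$ the local limit theorem with additive error is classical \cite{Rv}, and local large deviations are studied in \cite{Be}. On $\ZZ$ the passage from a normal density to a single big jump is understood through the work of Nagaev \cite{Na}, Rozovskii \cite{Ro} and Doney \cite{Do}; Berger, Birkner and Yuan \cite{BBY} proved local results that include the critical exponent. Random conductances on $\ZZ^D$ with the critical exponent are homogenized in \cite{BD,CGW}.

Less is known beyond lattices. Let $D$ be the degree of growth. Alexopoulos \cite{Al} proved a local limit theorem for finitely supported walks on groups of polynomial growth. For $D<s<D+2$ the order of magnitude of $u(t)$ is known \cite{BL,MS1}, and Chen, Kumagai, Saloff-Coste, Wang and Zheng \cite{CKSWZ} obtained a local limit theorem with additive error on torsion-free nilpotent groups. For $s\ge D+2$, Saloff-Coste and Zheng \cite{SZ} found the order of magnitude in the central region on groups of polynomial growth.

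In this article we solve the problem for all quasi-transitive graphs, all exponents for which $\tLM$ exists, and all vertices. We show that $\tLM$ exists exactly when the graph has polynomial growth and $s>D$. The main result, Theorem~\ref{th:main}, states that, as $t+d(o,x)\to\infty$,
\[
  \bigl(u(t)\bigr)_x\sim
  \begin{cases}
    r^{-D}f\bigl(\Phi_r(x)\bigr) & \text{if } D<s<D+2,\\[1ex]
    r^{-D}h\bigl(\Phi_r(x)\bigr)+\dfrac{t}{(r+d(o,x))^s} & \text{if } s\ge D+2,
  \end{cases}
\]
where $\sim$ means that the quotient tends to $1$. Here $r=r(t)$ is the width of the profile, $\Phi_r(x)$ is the rescaled position of $x$ in a Carnot group, $f$ is a stable density and $h$ is a heat kernel. On $\ZZ$ this is the continuous-time form of the results quoted above. To our knowledge the formula is new for all non-abelian nilpotent groups, and for $s=D+2$ not even its additive version was available there. Graphs that are not Cayley graphs are included. The symmetry assumption cannot be replaced by the growth condition of \cite{EHHL}; see Remark~\ref{re:counter}.

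Several steps adapt known ideas. Lemma~\ref{le:pansu} is a version of Pansu's theorem \cite{Pa} with a rate, in the manner of Breuillard and Le Donne \cite{BLD}. Lemmas~\ref{le:metric} and \ref{le:diag} follow the pseudo-Poincar\'e method of \cite{HS,SZ}. The long hops are separated as in \cite{BGK} and the short ones are estimated by Davies' method \cite{Da}. Harmonic coordinates are used as in \cite{KS}. The main difficulty is the region where the two terms for $s\ge D+2$ are comparable. It lies beyond the reach of the local limit theorem, and $h$ has no explicit form in general. Lemma~\ref{le:moderate} deals with it by improving an additive error to a relative one with the help of the semigroup property.

\section{Quasi-transitive graphs of polynomial growth}\label{sec:geom}

\noindent
Throughout, $\Gamma=(V,E)$ is infinite, connected, locally finite and \emph{quasi-transitive}, which means that its automorphism group has finitely many orbits on $V$. We fix $o\in V$, write $B(v,R)$ for closed balls and put $\delta_k(v)\defeq\#\{w:d(v,w)=k\}$. The positive constants $c$ and $C$ may change from line to line. They depend on $\Gamma$, on $s$ and on the choices made in this section, and subscripts indicate further dependence. In this section $\Gamma$ has polynomial growth, i.e.\ $\#B(o,R)\le CR^C$ for $R\ge1$.

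\begin{lemma}\label{le:chart}
There are a group $H$ of automorphisms of\/ $\Gamma$, a homomorphism $\gamma\mapsto\bar\gamma$ from $H$ onto a finitely generated torsion-free nilpotent group $N$, and a map $\Phi:V\to N$ with finite fibres such that $\Phi(o)$ is the identity and $\Phi(\gamma v)=\bar\gamma\Phi(v)$ for $\gamma\in H$, $v\in V$.
\end{lemma}

\begin{proof}
With the topology of pointwise convergence, $\operatorname{Aut}\Gamma$ is a totally disconnected, compactly generated, locally compact group of polynomial growth. By Losert's theorem \cite{Lo} (see also \cite{Tr}), such a group has a compact normal subgroup $H_0$ whose quotient is a Lie group, hence discrete. By Gromov's theorem \cite{Gr}, the quotient has a torsion-free nilpotent subgroup $N$ of finite index. Its preimage $H$ has finitely many orbits, with representatives $v_1=o,v_2,\dots$. Vertex stabilizers in $H$ are compact and therefore have trivial image in $N$. Hence $\Phi(\gamma v_i)\defeq\bar\gamma$ is well defined. Its fibres are translates of the finite set $\bigcup_iH_0v_i$.
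\end{proof}

We fix any such $H$, $N$ and $\Phi$; \emph{invariant} always means $H$-invariant. Let $F$ be the fibre that contains $o$, and put
\[
  M\defeq\#F,\qquad z(v,w)\defeq\Phi(v)^{-1}\Phi(w).
\]
The function $z$ is invariant, and every orbit meets $F$. Splitting $V$ into fibres and translating, we obtain
\begin{equation}\label{transport}
  \sum_{v\in F}\sum_{w\in V}g(v,w)=\sum_{v\in F}\sum_{w\in V}g(w,v)
\end{equation}
for invariant $g$ whenever one side converges absolutely.

By Malcev's theorem, $N$ is a cocompact lattice in a simply connected nilpotent Lie group. We identify this group with its Lie algebra $\frg$, so that the identity is $0$ and $\xi^{-1}=-\xi$. Write $\frg=\frg_1\oplus\dots\oplus\frg_\nu$, where $\frg_j\oplus\dots\oplus\frg_\nu$ is the $j$th term of the lower central series. Let $\xi^{(j)}$ be the components of $\xi$, fix a Euclidean norm $|\cdot|$, and set
\[
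  \sigma_r\xi\defeq\sum_jr^j\xi^{(j)},\quad
  \|\xi\|\defeq\max_j|\xi^{(j)}|^{1/j},\quad
  D\defeq\sum_jj\dim\frg_j,\quad
  \Phi_r\defeq\sigma_{1/r}\circ\Phi .
\]
The word length in $N$ is comparable to $\|\cdot\|$ by \cite{Gu}, and $\Phi$ is a quasi-isometry by invariance. Hence
\begin{equation}\label{volume}
  c\,d(v,w)-C\le\|z(v,w)\|\le Cd(v,w),\qquad cR^D\le\#B(v,R)\le CR^D
\end{equation}
for $R\ge1$. In particular, $D$ is the degree of growth.

The product $\xi\cdot_r\eta\defeq\sigma_{1/r}\bigl((\sigma_r\xi)(\sigma_r\eta)\bigr)$ is a polynomial in $\xi$, $\eta$ and $1/r$. Its value $\xi*\eta$ at $1/r=0$ turns $\frg$ into a Carnot group with automorphisms $\sigma_r$; see \cite{Pa}. For all these products the map $\xi\mapsto\xi^{(1)}$ is additive and Lebesgue measure is a Haar measure. Since products and inverses are polynomial, the following holds.
\begin{itemize}
\item[(S)] If $\phi$ is a Schwartz function on $\frg$, then $\phi(\xi\cdot_r\eta)$ and its derivatives with respect to $\eta$ and $1/r$ decay faster than any power of $|\xi|$, uniformly for $r\ge1$ and bounded $\eta$. Each bound involves only finitely many Schwartz seminorms of $\phi$.
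\end{itemize}

Let $\Omega\ni0$ be a bounded Borel fundamental domain for the left action of $N$, and normalize Lebesgue measure so that $\Omega$ has measure $M$. Cutting each translate of $\Omega$ into $M$ parts gives a partition $(Q_w)_{w\in V}$ of $\frg$ into sets $Q_w\subset\Phi(w)\Omega$ of measure one. For $r\ge1$,
\begin{equation}\label{tile}
  \sigma_r\xi\in\Phi(w)\Omega\quad\Longrightarrow\quad
  \xi=\Phi_r(w)\cdot_r\eta\ \text{ with }\ |\eta|\le C/r .
\end{equation}
Together with (S) this gives, for Schwartz functions $\phi$,
\begin{equation}\label{riemann}
  r^{-D}\sum_{w\in V}\phi\bigl(\Phi_r(w)\bigr)=\int_\frg\phi(\xi)\rd\xi+\rmO_\phi(1/r).
\end{equation}

Next we describe the limit of the graph distance. Let $S\subset\frg_1$ be the convex hull of the points $z^{(1)}(v,w)/d(v,w)$, where $v\ne w$ lie in the same $H$-orbit and $d(v,w)\le M$. This is a symmetric polytope, and
\begin{equation}\label{poly1}
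  \operatorname{dist}\bigl(z^{(1)}(v,w),\,d(v,w)S\bigr)\le C,\qquad v,w\in V.
\end{equation}
Indeed, among the first $M+1$ vertices of a path $v_0,v_1,\dots$ there are two with $v_j=\gamma v_i$, $i<j$, $\gamma\in H$. Delete the part between them and apply $\gamma^{-1}$ to the rest. The path becomes shorter by $j-i$, and $z^{(1)}$ of its endpoints changes by an element of $(j-i)S$. Repeating this until the length is less than $M$ proves \eqref{poly1}.

It follows that $S$ spans $\frg_1$ and is the unit ball of a norm $|\cdot|_S$. Conversely, for $v\in V$ and $\zeta\in\frg_1$ there is $w\in V$ with
\begin{equation}\label{poly2}
  |z^{(1)}(v,w)-\zeta|\le C,\qquad d(v,w)\le|\zeta|_S+C .
\end{equation}
To see this, write $\zeta=\sum_i\lambda_iz^{(1)}(v_i,w_i)/d(v_i,w_i)$ in terms of the finitely many points that generate $S$, with $\lambda_i\ge0$ and $\sum_i\lambda_i=|\zeta|_S$. For each $i$ in turn, move a bounded distance to the orbit of $v_i$ and then follow $\lfloor\lambda_i/d(v_i,w_i)\rfloor$ translates of a geodesic from $v_i$ to $w_i$.

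Let $\rho$ be the corresponding Carnot--Carath\'eodory norm,
\begin{equation}\label{defrho}
  \rho(\xi)\defeq\inf\Bigl\{\sum_i|\zeta_i|_S:\ \xi=\zeta_1*\dots*\zeta_k,\ \zeta_i\in\frg_1\Bigr\}.
\end{equation}
It defines a geodesic metric $\rho(\xi^{-1}*\eta)$, satisfies $\rho(\sigma_r\xi)=r\rho(\xi)$ and is comparable to $\|\cdot\|$. In particular, $\rho$ is H\"older continuous with exponent $1/\nu$ on bounded sets.

\begin{lemma}\label{le:pansu}
For all $v,w\in V$ we have $\bigl|\rho(z(v,w))-d(v,w)\bigr|\le Cd(v,w)^{1-\frac1{2\nu}}$.
\end{lemma}

\begin{proof}
Let $n\ge1$ and $k=\lceil\sqrt n\,\rceil$. Suppose that $\eta_1,\dots,\eta_k$ and $\zeta_1,\dots,\zeta_k$ satisfy $\|\eta_i\|+\|\zeta_i\|\le C/k$ and $|\eta_i^{(1)}-\zeta_i^{(1)}|\le C/n$. Suppose also that the products $\xi_i=\eta_1\cdot_n\ldots\cdot_n\eta_i$ and $\xi_i'=\zeta_1*\dots*\zeta_i$ have norm at most $C$. Then $|\eta_i-\zeta_i|\le C/k^2$ and
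\[
  |\xi_i-\xi_i'|\le(1+C/k)|\xi_{i-1}-\xi_{i-1}'|+C/k^2 ,
\]
which implies that
\begin{equation}\label{compare}
  |\xi_k-\xi_k'|\le C/k .
\end{equation}

First take $n=d(v,w)$. Cut a geodesic at vertices $v=v_0,\dots,v_k=w$ into pieces of length at most $2n/k$, and put $\eta_i=\sigma_{1/n}z(v_{i-1},v_i)$. By \eqref{poly1} we can choose $\zeta_i\in\frg_1$ as above with $\sum_i|\zeta_i|_S\le1$. Thus $\rho(\xi_k')\le1$, and \eqref{compare} yields $\rho(z(v,w))\le n(1+Ck^{-1/\nu})$.

Now take $n=\rho(z(v,w))$; we may assume that $n\ge1$. Write $\sigma_{1/n}z(v,w)=\zeta_1*\dots*\zeta_k$ with $\rho(\zeta_i)=1/k$. Starting from $v_0=v$, use \eqref{poly2} to choose $v_i$ with $|z^{(1)}(v_{i-1},v_i)-n\zeta_i^{(1)}|\le C$ and $d(v_{i-1},v_i)\le n/k+C$. Define $\eta_i$ as before. Then \eqref{compare} gives $\|z(v_k,w)\|\le Cnk^{-1/\nu}$, and by \eqref{volume} we get $d(v,w)\le n+Ck+Cnk^{-1/\nu}$.
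\end{proof}

\section{The Mellin-transformed $k$-path Laplacian}

\noindent
We begin with the range of admissible exponents.

\begin{theorem}\label{th:exist}
For $s\in\RR$ the following are equivalent:
\begin{enumerate}
\item[(i)] the series $\tLM$ converges in the operator norm of $\ell^2(V)$;
\item[(ii)] $\sum_{k=1}^\infty k^{-s}\delta_k(o)<\infty$;
\item[(iii)] $\Gamma$ has polynomial growth and $s>D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\langle L_ke_o,e_o\rangle=\delta_k(o)$, (i) implies (ii). If (ii) holds, then $s>0$ and $\#B(o,R)\le CR^s$. For graphs of polynomial growth, \eqref{volume} shows that $\sum_kk^{-s}\delta_k(v)$ converges exactly when $s>D$, for every $v$. Finally, (iii) implies (i) because $\|L_k\|\le2\max_{v\in F}\delta_k(v)$ by \cite[Theorem~2.3]{EHHL}.
\end{proof}

From now on we assume (iii) and write
\[
  L\defeq\tLM,\qquad\alpha\defeq s-D,\qquad J(v,w)\defeq d(v,w)^{-s}\ \ (v\ne w),\qquad J(v,v)\defeq0 .
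\]
Then $(L\phi)(v)=\sum_wJ(v,w)(\phi(v)-\phi(w))$, and this formula also defines a bounded operator on $\ell^\infty(V)$. In sums over $w$ we abbreviate $d(v,w)$ and $J(v,w)$ to $d$ and $J$. For $R,t>0$ put
\begin{equation}\label{defr}
  m(R)\defeq\begin{cases}R^{2-\alpha},\\ \ln(e+R),\\ 1,\end{cases}\qquad
  r=r(t)\defeq\begin{cases}t^{1/\alpha}&\text{if }\alpha<2,\\ \sqrt{t\ln(e+t)}&\text{if }\alpha=2,\\ \sqrt t&\text{if }\alpha>2.\end{cases}
\end{equation}
For $t\ge1$ the quantities $t\,m(r)$ and $r^2$ are comparable. Dyadic summation with \eqref{volume} gives
\begin{equation}\label{moments}
  \sum_{w:\,d\le R}Jd^2\le Cm(R),\qquad
  \sum_{w:\,d>R}Jd^j\le CR^{j-\alpha}\quad(j\in\{0,1\},\ j<\alpha).
\end{equation}

For an invariant function $b$ on $V$ let $\langle b\rangle\defeq M^{-1}\sum_{v\in F}b(v)$. By \eqref{transport}, $\langle b\rangle=0$ if $b(v)=\sum_wg(v,w)$ with $g$ invariant and antisymmetric. Note that $z$ is antisymmetric.

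\begin{lemma}\label{le:corr}
For every invariant function $b$ there is an invariant function $\chi$, depending linearly on $b$, with $L\chi=b-\langle b\rangle$ and $\|\chi\|_\infty\le C\|b\|_\infty$.
\end{lemma}

\begin{proof}
The invariant functions form a finite-dimensional space. By \eqref{transport}, $L$ is symmetric on it for the inner product $\langle b_1b_2\rangle$. Evaluation at a maximum shows that its kernel consists of the constants.
\end{proof}

\begin{lemma}\label{le:metric}
Let $\omega$ be an invariant pseudometric on $V$ and let
$\cE\defeq\sum_{v\in F}\sum_wJ(v,w)\omega(v,w)^2$. Then
\[
  \omega(v,w)^2\le C\,\cE\,\frac{d(v,w)^2}{m(d(v,w))},\qquad v\ne w .
\]
\end{lemma}

\begin{proof}
For $j\ge0$ let $\omega_j$ be the maximum of $\omega$ over pairs at distance at most $2^j$, and let $\cE_j$ be the part of $\cE$ with $2^j\le d<2^{j+3}$. Suppose that $d(v,w)\le2^j$, and take a ball of radius $2^j$ whose centre has distance $3\cdot2^j$ from $v$. The distances of its points $v'$ from $v$ and from $w$ lie in $[2^j,2^{j+3})$. Averaging $\omega(v,w)^2\le2\omega(v,v')^2+2\omega(w,v')^2$ over this ball and using invariance, we obtain $\omega_j^2\le C2^{j\alpha}\cE_j$.

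Subdividing geodesics gives $\omega_n\le2^{n-j}\omega_j$ for $j\le n$. Therefore
\[
  4^{-n}\omega_n^2\sum_{j=0}^n2^{j(2-\alpha)}\le C\sum_{j=0}^n\cE_j\le C\cE .
\]
The sum on the left is comparable to $m(2^n)$.
\end{proof}

\section{Time-evolution operators}

\noindent
Let $p_t(v,w)$ be the matrix entries of $e^{-tL}$. They are non-negative, symmetric and invariant, and each row has sum one. The solution of \eqref{evol} is $(u(t))_x=p_t(o,x)$. Put $\alpha_1\defeq\min\{\alpha,1\}$.

\begin{lemma}\label{le:diag}
For all vertices $v,w,w'$ we have
\begin{alignat}{2}
  p_t(v,w)&\le Cr^{-D},&\qquad&t>0,\label{diag}\\
  |p_t(v,w)-p_t(v,w')|&\le Cr^{-D}\bigl(d(w,w')/r\bigr)^{\alpha_1/2},&&t\ge1.\label{hoelder}
\end{alignat}
\end{lemma}

\begin{proof}
By the spectral theorem, $\Theta(t)\defeq\sum_{v\in F}p_t(v,v)$ is positive, decreasing and convex. Consider the invariant pseudometric
\[
  \omega(v,w)\defeq\|p_{t/2}(v,\cdot)-p_{t/2}(w,\cdot)\|_2
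  =\bigl(p_t(v,v)+p_t(w,w)-2p_t(v,w)\bigr)^{1/2}.
\]
Relation \eqref{transport} and convexity give $\cE=-2\Theta'(t)\le4\Theta(t/2)/t$. For $t\ge1$ and $1\le R\le r$ we have $R^2/m(R)\le Ct(R/r)^{\alpha_1}$. Hence Lemma~\ref{le:metric} yields
\begin{equation}\label{omega}
  \omega(v,w)^2\le C\,\Theta(t/2)\bigl(d(v,w)/r\bigr)^{\alpha_1},\qquad d(v,w)\le r .
\end{equation}

Let $\beta\in(0,1)$ and let $t$ be so large that $\beta r\ge1$. Each ball $B(v,\beta r)$ contains a vertex $w$ with $p_t(v,w)\le C(\beta r)^{-D}$. Since $p_t(v,v)\le\omega(v,w)^2+2p_t(v,w)$ and $r(t)\le Cr(t/2)$, we get
\[
  r(t)^D\Theta(t)\le C\beta^{\alpha_1}r(t/2)^D\Theta(t/2)+C\beta^{-D}.
\]
Choose $\beta$ with $C\beta^{\alpha_1}\le1/2$. The function $r^D\Theta$ is bounded on bounded intervals, so it is bounded on $(0,\infty)$. The Cauchy--Schwarz inequality now gives \eqref{diag}. It also bounds the left-hand side of \eqref{hoelder} by $p_t(v,v)^{1/2}\omega(w,w')$. Thus \eqref{hoelder} follows from \eqref{omega} if $d(w,w')\le r$, and from \eqref{diag} otherwise.
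\end{proof}

For $\ell>0$ let $\hat J$ be the operator with entries $J(v,w)\mathbf 1_{\{d(v,w)>\ell\}}$, and let $q_t$ be the matrix of $e^{-t(L+\hat J)}$. It describes the particles that have made no hop longer than $\ell$. The matrix $q_t$ is symmetric and invariant, $0\le q_t\le p_t$, and
\begin{equation}\label{duhamel}
  p_t-q_t=\int_0^tq_\tau\hat Jp_{t-\tau}\rd\tau .
\end{equation}
In particular,
\begin{equation}\label{pq}
  (p_t-q_t)(v,w)\le t\ell^{-s},\qquad\sum_w(p_t-q_t)(v,w)\le Ct\ell^{-\alpha}.
\end{equation}

\begin{lemma}\label{le:short}
Let $t,\ell>0$ and $\psi(R)\defeq\min\bigl\{R/\ell,\ R^2/(t\,m(\ell))\bigr\}$. For $R>0$ and $0\le\tau\le t$,
\[
  \sum_{w:\,d(v,w)>R}q_\tau(v,w)\le Ce^{-c\psi(R)},\qquad
  q_t(v,w)\le Cr^{-D}e^{-c\psi(d(v,w))}.
\]
\end{lemma}

\begin{proof}
If $\ell<1$, then $q_\tau$ is diagonal. If $\ell\ge1$ and $R$ is bounded, then $\psi(R)$ is bounded. In the first estimate we may therefore assume that $R$ is large.

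Let $B=B(o,R/4)$, $W=B(o,9R/4)\setminus B(o,3R/4)$ and $g(v)=\min\{d(v,B),R/2\}$. For $0<\lambda\le1/\ell$ and real $\phi\in\ell^2(V)$, the inequality $\cosh y-1\le y^2$ for $|y|\le1$ and \eqref{moments} give
\begin{align*}
  \bigl\langle e^{\lambda g}(L+\hat J)e^{-\lambda g}\phi,\phi\bigr\rangle
  &\ge-\sum_{v,w:\,d\le\ell}J\bigl(\cosh(\lambda g(v)-\lambda g(w))-1\bigr)\phi(v)\phi(w)\\
  &\ge-C\lambda^2m(\ell)\|\phi\|_2^2 .
\end{align*}
Hence $\|e^{\lambda g}q_\tau e^{-\lambda g}\|\le e^{C\lambda^2t\,m(\ell)}$. Choosing $\lambda=\min\{1/\ell,\ cR/(t\,m(\ell))\}$ with small $c$, we obtain
\[
  \sum_{v\in B}\ \sum_{w:\,R<d\le2R}q_\tau(v,w)\le\langle q_\tau\mathbf 1_B,\mathbf 1_W\rangle
  \le CR^De^{-\lambda R/2+C\lambda^2t\,m(\ell)}\le CR^De^{-c\psi(R)} .
\]
The inner sum on the left depends only on the orbit of $v$, and each orbit has at least $cR^D$ points in $B$. So the inner sum is at most $Ce^{-c\psi(R)}$ for every $v$. Since $\psi(2^jR)\ge2^j\psi(R)$, dyadic summation proves the first estimate.

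For the second, write $q_t(v,w)=\sum_{v'}q_{t/2}(v,v')q_{t/2}(v',w)$. If $v\ne w$, each $v'$ has distance greater than $d(v,w)/3$ from $v$ or from $w$. Apply the first estimate to the corresponding factor and \eqref{diag} to the other.
\end{proof}

The next lemma identifies the contribution of the long hops.

\begin{lemma}\label{le:long}
Let $t>0$, $R\defeq d(o,x)\ge1$ and $\Lambda\defeq\ln(R^\alpha/t)$. The following relations hold as $\Lambda\to\infty$, uniformly in the other variables.
\begin{enumerate}
\item[(i)] Fix $c_1>0$. If $R^2\ge c_1\Lambda\,t\,m(R)$ and $\Lambda^2\le R/\ell\le\Lambda^3$, then $(p_t-q_t)(o,x)\sim tR^{-s}$.
\item[(ii)] There is a constant $K_1$ such that $p_t(o,x)\sim tR^{-s}$ if $R^2\ge K_1\Lambda\,t\,m(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\beta=\Lambda^{-1/4}$. Then $\psi(\beta R)\ge\min\{1,c_1\}\sqrt\Lambda$ and $t\ell^{-\alpha}\le\Lambda^{3\alpha}e^{-\Lambda}$. By Lemma~\ref{le:short} and \eqref{pq}, the row $q_\tau(v,\cdot)$, and hence also $p_\tau(v,\cdot)$, has mass at least $1-\beta'$ in $B(v,\beta R)$ for $\tau\le t$, where
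\[
  \beta'=C\Lambda^{3\alpha}e^{-\Lambda}+Ce^{-c\min\{1,c_1\}\sqrt\Lambda}.
\]
The integrand in \eqref{duhamel} at $(o,x)$ is the integral of $\hat J(v,w)$ against the measure $q_\tau(o,v)p_{t-\tau}(w,x)$. This measure has total mass at most one and gives mass at least $1-2\beta'$ to $B(o,\beta R)\times B(x,\beta R)$. On that set $\hat J=(1+\rmO(\beta))R^{-s}$, and elsewhere $\hat J\le\ell^{-s}\le\Lambda^{3s}R^{-s}$. Since $\beta'\Lambda^{3s}\to0$, the claim follows.

(ii) Take $\ell=R/\Lambda^2$. We have $(R/r)^{\min\{\alpha,2\}}\le e^\Lambda$ and $tR^{-s}=e^{-\Lambda}R^{-D}$. Lemma~\ref{le:short} therefore gives
\[
  \frac{q_t(o,x)}{tR^{-s}}\le C\exp\bigl(C\Lambda-c\min\{\Lambda^2,K_1\Lambda\}\bigr),
\]
which tends to zero if $K_1$ is large. Now use (i).
\end{proof}

\section{The limit profiles}

\noindent
Fix a basis of $\frg$ that is adapted to the layers. Let $\eta_i$ be the coordinates of $\eta$, and let $I_j$ be the set of indices that belong to $\frg_j$. Put $X_i^r\phi(\xi)\defeq\partial_{\eta_i}\phi(\xi\cdot_r\eta)|_{\eta=0}$, and define $X_i$ in the same way with $*$. Further, let $m_1(r)\defeq\max_v\sum_wJ\min\{d,r\}$. This quantity is bounded if $\alpha>1$, and it is $\rmo(r^{1-\alpha/2})$ if $\alpha<2$. For a Schwartz function $\phi$ and $g=\phi\circ\Phi_r$, property (S) gives $|g(v)-g(w)|\le C_\phi\min\{d/r,1\}$. Hence, for bounded $\chi$,
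\begin{equation}\label{product}
  \|L(\chi g)-gL\chi\|_\infty\le C_\phi\|\chi\|_\infty\,m_1(r)/r .
\end{equation}

\subsection{The stable profile}
Let $\alpha<2$ and define
\begin{equation}\label{Astable}
  \cA\phi(\xi)\defeq\lim_{\beta\searrow0}\int_{\rho(\eta)>\beta}\frac{\phi(\xi*\eta)-\phi(\xi)}{\rho(\eta)^s}\rd\eta .
\end{equation}
By Hunt's theorem \cite{Hu}, $\cA$ agrees on $C_c^\infty$ with the generator in $C_0(\frg)$ of a convolution semigroup $(\mu_\tau)_{\tau\ge0}$ of probability measures on $(\frg,*)$.

We recall why $C_c^\infty$ is a core. Suppose that a finite signed measure $\mu$ annihilates $(1-\cA)C_c^\infty$, and let $\phi\in C_c^\infty$. The function $g(\xi)=\int\phi(\xi*\eta^{-1})\,\mu(\mathrm d\eta)$ is smooth and belongs to $C_0\cap L^1$. Since $\cA$ is left-invariant and symmetric, $\cA g=g$ pointwise. Evaluation at a maximum and a minimum gives $g=0$, and so $\mu=0$. In particular, $\cA$ determines $(\mu_\tau)$, and by homogeneity $\mu_\tau$ is the image of $\mu_1$ under $\sigma_{\tau^{1/\alpha}}$.

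\begin{lemma}\label{le:stable}
The measure $\mu_1$ has a bounded continuous density $f$. For every $K>0$ we have $r^Dp_t(o,x)-f(\Phi_r(x))\to0$ as $t\to\infty$, uniformly for $d(o,x)\le Kr$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty$, $\xi=\Phi_r(v)$ and $\eta=\sigma_{1/r}z(v,w)$. Since $t=r^\alpha$, we have
\begin{align*}
  -tL(\phi\circ\Phi_r)(v)
  &=r^{-D}\sum_{w\ne v}\Bigl(\frac dr\Bigr)^{-s}
  \Bigl[\phi(\xi\cdot_r\eta)-\phi(\xi)-\mathbf 1_{\{d\le r\}}\sum_{i\in I_1}\eta_iX_i\phi(\xi)\Bigr]\\
  &\quad+\frac tr\sum_{i\in I_1}b_i(v)X_i\phi(\xi),
\end{align*}
where $b_i(v)\defeq\sum_{w:\,d\le r}Jz_i(v,w)$. By (S), the bracket is $\rmO(\min\{d^2/r^2,1\})$. So the terms with $d\le\beta r$ or $d\ge r/\beta$ contribute $\rmO(\beta^{2-\alpha}+\beta^\alpha)$.

The remaining terms form a Riemann sum, because $z(v,w)$ runs $M$ times through $N$. In this range $d/r-\rho(\eta)\to0$ uniformly by Lemma~\ref{le:pansu}. The functions $\eta\mapsto\phi(\xi\cdot_r\eta)$ are uniformly Lipschitz there and differ from $\phi(\xi*\eta)$ by $\rmO(1/r)$. The level sets of $\rho$ are null sets. Consequently, the first line equals $\cA\phi(\xi)+\rmo(1)$, uniformly in $v$.

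We have $\langle b_i\rangle=0$ and $\|b_i\|_\infty\le Cm_1(r)$. Solve $L\chi_i=b_i$ by Lemma~\ref{le:corr} and put
\[
  \phi^t\defeq\phi\circ\Phi_r+r^{-1}\sum_{i\in I_1}\chi_i\,(X_i\phi)\circ\Phi_r .
\]
By \eqref{product}, the added term cancels the second line up to $\rmO(tm_1(r)^2/r^2)=\rmo(1)$. Thus $\phi^t-\phi\circ\Phi_r$ and $tL\phi^t+(\cA\phi)\circ\Phi_r$ tend to zero in $\ell^\infty(V)$. By the Trotter--Kurtz theorem \cite[Theorem~1.6.1]{EK}, such convergence on a core implies convergence of the semigroups. In particular,
\[
  \sum_xp_t(o,x)\phi(\Phi_r(x))\to\int\phi\rd\mu_1,\qquad\phi\in C_0(\frg).
\]

Let $g_t$ be equal to $r^Dp_t(o,x)$ on $\sigma_{1/r}Q_x$. By \eqref{tile}, the measures $g_t\rd\xi$ converge vaguely to $\mu_1$. By Lemma~\ref{le:diag} and \eqref{volume}, the $g_t$ are uniformly bounded, and on each compact set $|g_t(\xi)-g_t(\xi')|=\rmO\bigl((|\xi-\xi'|+1/r)^{\alpha_1/(2\nu)}\bigr)$. The Arzel\`a--Ascoli argument shows that they converge locally uniformly to a continuous density of $\mu_1$.
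\end{proof}

\subsection{The Gaussian profile}
Let $\alpha\ge2$. By Lemma~\ref{le:corr} there is an invariant map $\chi:V\to\frg_1$ with $(L\chi)(v)=\sum_wJz^{(1)}(v,w)$. Put $\tilde\Phi(v)\defeq\Phi(v)\chi(v)$ and $\tilde z(v,w)\defeq\tilde\Phi(v)^{-1}\tilde\Phi(w)$. Then $\tilde z$ is invariant and antisymmetric, $\|\tilde z\|\le Cd$, $|\tilde z^{(1)}-z^{(1)}|\le C$, and
\begin{equation}\label{harmonic}
  \sum_wJ(v,w)\tilde z^{(1)}(v,w)=0,\qquad v\in V .
\end{equation}
We define $\cA\defeq\sum_{i,j\in I_1}a_{ij}X_iX_j$, where
\begin{equation}\label{defa}
  a_{ij}\defeq\begin{cases}
    \displaystyle\frac{D+2}{4}\int_{\rho(\eta)\le1}\eta_i\eta_j\rd\eta&\text{if }\alpha=2,\\[3ex]
    \displaystyle\frac1{2M}\sum_{v\in F}\sum_{w\in V}J(v,w)\tilde z_i(v,w)\tilde z_j(v,w)&\text{if }\alpha>2 .
  \end{cases}
\end{equation}
The matrix $a$ is positive definite; for $\alpha>2$ this holds because no non-zero linear form is bounded on the values of $z^{(1)}$.

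Let $h_\tau$ be the heat kernel of the sub-Laplacian $\cA$ on $(\frg,*)$ and put $h\defeq h_1$. Define $\rho_a$ as in \eqref{defrho} with the norm $\langle a^{-1}\zeta,\zeta\rangle^{1/2}$; it is comparable to $\|\cdot\|$. We use the following facts from \cite[Chapter~IV]{VSC} and \cite{Va}. The function $h$ is an even Schwartz function with integral one, $h_\tau=\tau^{-D/2}h\circ\sigma_{\tau^{-1/2}}$, and for each $\beta\in(0,1)$,
\begin{equation}\label{gauss}
  C_\beta^{-1}e^{-(1+\beta)\rho_a(\xi)^2/4}\le h(\xi)\le C_\beta\,e^{-(1-\beta)\rho_a(\xi)^2/4},\qquad\xi\in\frg .
\end{equation}

In the rest of this section $t$ is large, and
\[
  \eps\defeq tr^{-\alpha},\qquad\Lambda_0\defeq\ln(1/\eps).
\]
Thus $\eps=1/\ln(e+t)$ if $\alpha=2$, and $\eps=t^{1-\alpha/2}$ if $\alpha>2$. The letter $\theta$ stands for an exponent in $(0,1]$ that depends only on $\Gamma$ and $s$ and may decrease from line to line. Note that $1/t+1/r\le C\eps^\theta$.

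\begin{lemma}\label{le:gen}
There are linear maps $\phi\mapsto\phi^t$ from the Schwartz space to $\ell^\infty(V)$ and a continuous seminorm $\|\cdot\|_{\mathcal S}$, independent of $t$, such that
\[
  \|\phi^t-\phi\circ\Phi_r\|_\infty+\|tL\phi^t+(\cA\phi)\circ\Phi_r\|_\infty\le\eps^\theta\|\phi\|_{\mathcal S}.
\]
\end{lemma}

\begin{proof}
By (S), all implied constants in this proof are bounded by one seminorm of $\phi$. Let $\tilde\Phi_r=\sigma_{1/r}\circ\tilde\Phi$. For $d=d(v,w)\le r$, Taylor's formula gives
\begin{align*}
  \phi(\tilde\Phi_r(w))-\phi(\tilde\Phi_r(v))
  &=\frac1r\sum_{i\in I_1}\tilde z_iX_i^r\phi+\frac1{r^2}\sum_{i\in I_2}\tilde z_iX_i^r\phi\\
  &\quad+\frac1{2r^2}\sum_{i,j\in I_1}\tilde z_i\tilde z_jX_i^rX_j^r\phi+\rmO\Bigl(\frac{d^3}{r^3}\Bigr),
\end{align*}
with the derivatives evaluated at $\tilde\Phi_r(v)$. Multiply by $tJ$ and sum over $w$. By \eqref{harmonic} and \eqref{moments}, the first term contributes $\rmO(\eps)$, and so do the vertices with $d>r$. The remainder contributes $\rmO(\eps+tr^{-3}\ln r)=\rmO(\eps^\theta)$. Since $t\,m(r)\le Cr^2$, in the other two terms we may replace $X_i^r$ by $X_i$ and $\tilde\Phi_r$ by $\Phi_r$ at a cost of $\rmO(1/r)$. Hence
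\[
  -tL(\phi\circ\tilde\Phi_r)=\sum_Yb_Y\,(Y\phi)\circ\Phi_r+\rmO(\eps^\theta).
\]
Here $Y$ runs through the operators $X_i$ ($i\in I_2$) and $X_iX_j$ ($i,j\in I_1$), and
\[
  b_{X_i}(v)=\frac t{r^2}\sum_{w:\,d\le r}J\tilde z_i,\qquad
  b_{X_iX_j}(v)=\frac t{2r^2}\sum_{w:\,d\le r}J\tilde z_i\tilde z_j .
\]
These functions are invariant and bounded uniformly in $t$, and $\langle b_{X_i}\rangle=0$ by antisymmetry.

We claim that $\langle b_{X_iX_j}\rangle=a_{ij}+\rmO(\eps^\theta)$. For $\alpha>2$ the error is $\rmO(r^{2-\alpha})=\rmO(\eps)$. Let $\alpha=2$, $v\in F$ and $\eta\in Q_w$. Lemma~\ref{le:pansu} and \eqref{tile}, the latter at scale $d$, give $\rho(\eta)=d+\rmO(d^{1-1/(2\nu)})$. For large $d$ it follows that
\[
  \bigl|J\tilde z_i\tilde z_j-\rho(\eta)^{-s}\eta_i\eta_j\bigr|\le Cd^{-D-1/(2\nu)},
\]
which is summable over $w$. The vertices with $r/2\le d\le2r$ contribute $\rmO(1)$. By homogeneity,
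\[
  \sum_{w:\,d\le r}J\tilde z_i\tilde z_j=\int_{1<\rho\le r}\frac{\eta_i\eta_j}{\rho(\eta)^{D+2}}\rd\eta+\rmO(1)=4a_{ij}\ln r+\rmO(1).
\]
Since $tr^{-2}\ln r=\frac12+\rmO(\ln\ln t/\ln t)$, the claim follows.

Finally, solve $L\chi_Y=b_Y-\langle b_Y\rangle$ by Lemma~\ref{le:corr} and put
\[
  \phi^t\defeq\phi\circ\tilde\Phi_r+t^{-1}\sum_Y\chi_Y\,(Y\phi)\circ\Phi_r .
\]
By \eqref{product}, the added term replaces each $b_Y$ by $\langle b_Y\rangle$ up to $\rmO(1/r)$.
\end{proof}

\begin{lemma}\label{le:llt}
There is $\theta>0$ such that, for each fixed $\tau\in(0,1]$ and all $v,w\in V$,
\[
  \bigl|r^Dp_{\tau t}(v,w)-h_\tau\bigl(\sigma_{1/r}z(v,w)\bigr)\bigr|\le C_\tau\eps^\theta .
\]
\end{lemma}

\begin{proof}
By invariance we may assume that $w\in F$. Let $1/r\le\lambda\le1$. By scaling, the Schwartz seminorms of $h_{\lambda^2+y}$, $0\le y\le1$, are bounded by powers of $1/\lambda$. Put $U(y)\defeq(h_{\lambda^2+y})^t$. Lemma~\ref{le:gen}, applied to $h_{\lambda^2+y}$ and $\cA h_{\lambda^2+y}$, gives $\|U'(y)+tLU(y)\|_\infty\le C\eps^\theta\lambda^{-C}$. Since $e^{-ytL}$ is a contraction in $\ell^\infty(V)$, Duhamel's formula yields
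\[
  \sum_{w'}p_{\tau t}(v,w')h_{\lambda^2}(\Phi_r(w'))=h_{\lambda^2+\tau}(\Phi_r(v))+\rmO(\eps^\theta\lambda^{-C}).
\]
The first term on the right equals $h_\tau(\sigma_{1/r}z(v,w))+\rmO_\tau(\lambda^2)$.

On the left we have $h_{\lambda^2}\circ\Phi_r=\lambda^{-D}h\circ\Phi_{\lambda r}$. By \eqref{hoelder} and the decay of $h$, replacing $p_{\tau t}(v,w')$ by $p_{\tau t}(v,w)$ costs $\rmO_\tau(\lambda^{1/2})$. By \eqref{riemann} at scale $\lambda r$ and \eqref{diag}, the resulting sum is $r^Dp_{\tau t}(v,w)+\rmO_\tau(1/(\lambda r))$. Now take for $\lambda$ a sufficiently small positive power of $\eps$.
\end{proof}

Lemma~\ref{le:llt} gives a small relative error only where $h$ is much larger than $\eps^\theta$. For the particles without long hops we now extend this to the region where $h$ exceeds any fixed power of $\eps$.

\begin{lemma}\label{le:moderate}
Let $K>0$ and $\ell=r/\Lambda_0^2$. Then $q_t(o,x)\sim r^{-D}h(\Phi_r(x))$ as $t\to\infty$, uniformly for $d(o,x)^2\le Kr^2\Lambda_0$.
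\end{lemma}

\begin{proof}
We split the time into $n$ equal parts, where $n\ge2$ is fixed and is chosen at the end. Constants without subscript and the exponent $\theta$ do not depend on $n$. Put $v_0=o$, $\xi_0=0$, $v_n=x$ and $\xi_n=\Phi_r(x)$. For $\xi_1,\dots,\xi_{n-1}\in\frg$ define $v_i$ by $\sigma_r\xi_i\in Q_{v_i}$, and set
\[
  g_i\defeq r^Dq_{t/n}(v_{i-1},v_i),\qquad d_i\defeq d(v_{i-1},v_i),\qquad\zeta_i\defeq\xi_{i-1}^{-1}*\xi_i .
\]
With integration over $\xi_1,\dots,\xi_{n-1}$, the semigroup property reads
\begin{equation}\label{CK}
  r^Dq_t(o,x)=\int\prod_{i=1}^ng_i,\qquad h(\xi_n)=\int\prod_{i=1}^nh_{1/n}(\zeta_i).
\end{equation}
Since $t\,m(\ell)\le Cr^2$, Lemma~\ref{le:short} gives
\begin{equation}\label{gi}
  g_i\le C_n\exp\bigl(-c\min\{\Lambda_0^2d_i/r,\ nd_i^2/r^2\}\bigr).
\end{equation}

Suppose first that $\|\xi_j\|>\Lambda_0$ for some $j$. Then some $d_i$ is at least $cr\Lambda_0/n$, and some $\|\zeta_i\|$ is at least $c\Lambda_0/n$. So in each product in \eqref{CK} one factor is at most $C_ne^{-c_n\Lambda_0^2}$, and the other factors have integral at most one. As $h(\xi_n)\ge ce^{-CK\Lambda_0}$, this part of the domain contributes $\rmo(h(\xi_n))$ to both integrals.

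Now let $\|\xi_j\|\le\Lambda_0$ for all $j$. By \eqref{tile} we have $|\sigma_{1/r}z(v_{i-1},v_i)-\zeta_i|\le C\Lambda_0^C/r$. Moreover, $r^Dt\ell^{-s}=\eps\Lambda_0^{2s}$. Lemma~\ref{le:llt} and \eqref{pq} therefore give
\[
  |g_i-h_{1/n}(\zeta_i)|\le C_n\eps^\theta ,
\]
and we fix this $\theta$. For large $t$ we also have $\|\zeta_i\|\le Cd_i/r+1$ and $d_i\le Cr\Lambda_0\le r\Lambda_0^2/n$. By \eqref{gi} and \eqref{gauss}, both $g_i$ and $h_{1/n}(\zeta_i)$ are then at most $C_ne^{-cn\|\zeta_i\|^2}$. Take the geometric mean of the two bounds and use the lower bound in \eqref{gauss}. This gives a constant $A\ge1$, independent of $n$, with
\[
  |g_i-h_{1/n}(\zeta_i)|\le C_n\eps^{\theta/2}h_{A/n}(\zeta_i).
\]
Expanding the product and integrating, we obtain
\begin{equation}\label{expand}
  \bigl|r^Dq_t(o,x)-h(\xi_n)\bigr|\le C_n\sum_{j=1}^n\eps^{j\theta/2}h_{1+j(A-1)/n}(\xi_n)+\rmo\bigl(h(\xi_n)\bigr).
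\end{equation}

Finally, we apply \eqref{gauss} with $\beta=1/n$. Since $(1-\beta)/\tau\ge1-\beta-(\tau-1)$ for $\tau\ge1$ and $\rho_a(\xi_n)^2\le CK\Lambda_0$, we get
\[
  \frac{h_{1+j(A-1)/n}(\xi_n)}{h(\xi_n)}\le C_n\exp\Bigl(\frac{j(A+1)}{4n}\rho_a(\xi_n)^2\Bigr)
  \le C_n\eps^{-jCK(A+1)/n}.
\]
Choose $n$ with $CK(A+1)/n\le\theta/4$. Then the right-hand side of \eqref{expand} is $\rmo(h(\xi_n))$.
\end{proof}

\section{Generalized diffusion on quasi-transitive graphs}

\noindent
We can now describe the solution of \eqref{evol} in the whole of space and time.

\begin{theorem}\label{th:main}
Let $\Gamma$ be an infinite, connected, locally finite, quasi-transitive graph, and let $s\in\RR$ satisfy $\sum_kk^{-s}\delta_k(o)<\infty$. Then $\Gamma$ has polynomial growth of some degree $D<s$. Let $u(t)$ be the solution of \eqref{evol}, let $r=r(t)$ be as in \eqref{defr} with $\alpha=s-D$, and let $\Phi_r$ and $\rho$ be as in Section~\ref{sec:geom}. The following relations hold for $t>0$ and $x\in V$ as $t+d(o,x)\to\infty$.
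\begin{enumerate}
\item[(i)] If $s<D+2$, then
\begin{equation}\label{main1}
  \bigl(u(t)\bigr)_x\sim r^{-D}f\bigl(\Phi_r(x)\bigr),
\end{equation}
where $f$ is the density at time one of the semigroup generated by \eqref{Astable}. It is continuous and strictly positive, and $f(\xi)\sim\rho(\xi)^{-s}$ as $\xi\to\infty$.
\item[(ii)] If $s\ge D+2$, then
\begin{equation}\label{main2}
  \bigl(u(t)\bigr)_x\sim r^{-D}h\bigl(\Phi_r(x)\bigr)+\frac t{(r+d(o,x))^s},
\end{equation}
where $h$ is the heat kernel at time one of the sub-Laplacian with the coefficients \eqref{defa}.
\end{enumerate}
In particular, \eqref{main1} and \eqref{main2} hold as $t\to\infty$, uniformly in $x\in V$.
\end{theorem}

For the lattice $\ZZ^D$ one can take $\Phi$ to be the identity. Then $*$ is addition and $\rho$ is the $\ell^1$-norm. At the critical exponent $s=D+2$, formula \eqref{defa} gives $a=a_DI$ with $a_D=2^{D-1}/(D+1)!$, so that
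\[
  \bigl(u(t)\bigr)_x\sim\frac1{(4\pi a_Dr^2)^{D/2}}\exp\Bigl(-\frac{|x|^2}{4a_Dr^2}\Bigr)+\frac t{(r+|x|_1)^{D+2}},
  \qquad r^2=t\ln(e+t).
\]
The values $a_1=1/2$ and $a_2=1/3$ correspond to the cases left out in \cite{EHHL} and \cite{EHLP}. For $D=1$ and $s\ne3$, the profiles $f$ and $h$ are those of \cite[Theorem~6.5]{EHHL}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertion is part of Theorem~\ref{th:exist}. Put $R=d(o,x)$ and $y=R/r$, and let $\Lambda$ be as in Lemma~\ref{le:long}. It suffices to show that every sequence of pairs $(t,x)$ with $t+R\to\infty$ has a subsequence along which the stated relation holds.

(i) Here $\Lambda=\alpha\ln y$ and $\Lambda\,t\,m(R)/R^2=\Lambda e^{-\Lambda}$. By Lemma~\ref{le:long}\,(ii),
\begin{equation}\label{far}
  r^Dp_t(o,x)\sim y^{-s}\qquad\text{as }y\to\infty,\text{ uniformly in }t>0 .
\end{equation}
Fix $\xi\ne0$, choose $x$ with $\sigma_r\xi\in Q_x$ and let $t\to\infty$. Then $y\to\rho(\xi)$ by Lemma~\ref{le:pansu}, and $r^Dp_t(o,x)\to f(\xi)$ by Lemma~\ref{le:stable}. Thus \eqref{far} implies that $f(\xi)\sim\rho(\xi)^{-s}$ as $\xi\to\infty$. The density of $\mu_{1/2}$ is a dilate of $f$ and is therefore positive outside a compact set. Its convolution square $f$ is then positive everywhere.

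If $y$ is bounded along the sequence, then $t\to\infty$, and \eqref{main1} follows from Lemma~\ref{le:stable} and the positivity of $f$. If $y\to\infty$, then $R\to\infty$ and $\rho(\Phi_r(x))\sim y$ by Lemma~\ref{le:pansu}. In this case \eqref{main1} follows from \eqref{far}.

(ii) Denote the two terms on the right of \eqref{main2} by $T_1$ and $T_2$. Suppose first that $t$ is bounded, so that $R\to\infty$. Then $\Lambda\to\infty$ and $\Lambda\,t\,m(R)/R^2\to0$, and Lemma~\ref{le:long}\,(ii) gives $p_t(o,x)\sim tR^{-s}\sim T_2$. Moreover, \eqref{gauss} gives $T_1=\rmO(r^{-D}y^{-s-1})=\rmO(tR^{-s-1})=\rmo(T_2)$.

Now let $t\to\infty$. We have $\Lambda=\Lambda_0+\alpha\ln y$. If $\alpha>2$, then $t\,m(R)=r^2$. If $\alpha=2$ and $y\ge e$, then $t\,m(R)\le Cr^2(1+\ln y/\ln t)$ and $\Lambda_0\le\ln t$. In both cases
\begin{equation}\label{zone}
  \frac{\Lambda\,t\,m(R)}{R^2}\le C\,\frac{\Lambda_0+(\ln y)^2}{y^2},\qquad y\ge e .
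\end{equation}
Fix a small constant $c_0$ and a large constant $K$, and distinguish three regions.

If $y^2\le c_0\Lambda_0$, then $h(\Phi_r(x))\ge c\eps^{\theta/2}$ by \eqref{gauss}, with $\theta\le1$ from Lemma~\ref{le:llt}. That lemma gives $p_t(o,x)\sim T_1$. Further, $T_2\le\eps r^{-D}=\rmo(T_1)$.

If $c_0\Lambda_0\le y^2\le K\Lambda_0$, take $\ell=r/\Lambda_0^2$. Then $\Lambda\sim\Lambda_0$, the quotient $R/\ell$ is of order $\Lambda^{5/2}$, and \eqref{zone} is bounded. Lemma~\ref{le:long}\,(i) gives $(p_t-q_t)(o,x)\sim T_2$, and Lemma~\ref{le:moderate} gives $q_t(o,x)\sim T_1$.

If $y^2\ge K\Lambda_0$, then \eqref{zone} is at most $C/K+\rmo(1)$, and Lemma~\ref{le:long}\,(ii) gives $p_t(o,x)\sim T_2$. By \eqref{gauss}, $T_1/T_2\le Cy^se^{\Lambda_0-cy^2}\to0$.
\end{proof}

\begin{remark}
As $t\to\infty$, the value $(u(t))_o$ is asymptotic to $f(0)r^{-D}$ or $h(0)r^{-D}$, and the set on which $u(t)$ exceeds half of this value has diameter of order $r(t)$. Hence, in terms of the full width at half maximum, the evolution is superdiffusive precisely when $D<s\le D+2$. The squared width is of order $t^{2/(s-D)}$ for $s<D+2$ and of order $t\ln t$ for $s=D+2$.

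For $s\ge D+2$, \eqref{gauss} shows that $T_2$ takes over from $T_1$ where $\rho_a(\Phi(x))^2\sim4r^2\Lambda_0$. This threshold is asymptotic to $4t\ln t\,\ln\ln t$ if $s=D+2$, and it equals $2(s-D-2)\,t\ln t$ if $s>D+2$.
\end{remark}

\begin{remark}
For $\alpha>2$, the proof of Lemma~\ref{le:llt} uses only that $J$ is symmetric, invariant, positive on edges and at most $Cd^{-s}$. Indeed, Lemma~\ref{le:metric} then follows by summing $\omega$ along a geodesic. So the Laplace- and factorial-transformed $k$-path Laplacians of \cite{EHHL} with positive parameters satisfy
\[
  \bigl(u(t)\bigr)_x=t^{-D/2}h\bigl(\Phi_{\sqrt t}(x)\bigr)+\rmO\bigl(t^{-D/2-\theta}\bigr)
\]
uniformly in $x$, on every quasi-transitive graph of polynomial growth. Here $a$ is computed from the corresponding $J$.
\end{remark}

\begin{remark}\label{re:counter}
A polynomial bound on $\delta_k$ does not suffice for the existence of a limit profile at the scale $r(t)$. Attach a pendant vertex to each $n\in\ZZ$ that satisfies $(2i)!\le|n|<(2i+1)!$ for some $i$. The resulting tree has $\delta_k\le4$. Let $\Phi$ be the projection onto $\ZZ$ and let $1<s<2$.

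At the scales $r=j!\sqrt j$, the rescaled counting measure converges vaguely to twice Lebesgue measure along even $j$ and to Lebesgue measure along odd $j$. Since $\alpha<1$, the pairs with $d\le\beta r$ contribute only $\rmO(\beta^{1-\alpha})$ to $tL(\phi\circ\Phi_r)$ for $\phi\in C_c^\infty(\RR)$, so no corrector is needed. The Riemann sums in the proof of Lemma~\ref{le:stable} then converge to $2\cA\phi$ and $\cA\phi$, respectively, where $\cA$ is the operator \eqref{Astable} of the infinite path. Hence the rescaled solution has the two different limit laws $\mu_2$ and $\mu_1$.

On fractal-like graphs even the threshold $D+2$ changes; see \cite{MS2}.
\end{remark}

\end{document}
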